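# Spectral rigidity beyond Wigner–Dyson: a lower bound valid in all phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an arbitrary real symmetric matrix with added Gaussian on-site or block disorder. We bound the Dyson–Mehta statistic from below in terms of the volume that a wave packet explores in a given time. The bound needs no weak disorder, no local law and no assumption on localization. It implies that the level number variance of the Gaussian Anderson model, averaged over the interval length, grows at least logarithmically in every dimension, at every energy and disorder strength. Diffusive spreading gives the Altshuler–Shklovskii law as a lower bound, and critical spreading gives a non-zero level compressibility. The logarithmic bound fails in the unitary and symplectic classes.

## I. Non-invariant Gaussian ensembles and their spectral rigidity

Divide $N$ sites into *blocks* $\mu$ of arbitrary sizes $N_\mu$, and let

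$$
H=H_0+V,\qquad V=\bigoplus_\mu V_\mu,\qquad P(V)\propto\prod_\mu\exp\Big[-\frac{N_\mu}{4}\,{\rm Tr}\,V_\mu^2\Big]. \tag{1}
$$

All matrices are real and symmetric. The matrix $H_0$ is arbitrary, and may be random if it is independent of $V$. The strength of $V$ is the unit of energy.

One block with $H_0=0$ is the Gaussian orthogonal ensemble (GOE). Blocks of size one give the *Anderson model* on any graph. Eq.(1) also covers every real ensemble with independent Gaussian entries whose variances inside the blocks are at least those of $V$. In suitable units, this includes the real Rosenzweig–Porter, banded and critical power-law ensembles of Kravtsov's lecture notes [1].

Let $\mathcal N(I)$ be the number of levels in an interval $I$, and $\Sigma(I)$ its variance. Let $\mathcal N(E)$ count the levels up to $E$. The *Dyson–Mehta statistic* [2] of an interval $J$ is

$$
\Delta_3(J)=\Big\langle\min_{a,b}\frac1{|J|}\int_J\big[\mathcal N(E)-\langle\mathcal N(E)\rangle-a-bE\big]^2dE\Big\rangle . \tag{2}
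$$

Let $E_0$ be the left end of $J$. The choice $b=0$, $a=\mathcal N(E_0)-\langle\mathcal N(E_0)\rangle$ gives

$$
\frac1{|J|}\int_J\Sigma\big((E_0,E]\big)\,dE\ \ge\ \Delta_3(J). \tag{3}
$$

A lower bound on $\Delta_3$ is therefore also a lower bound on the number variance.

For an interval with $n$ levels on average, Ref. [1] obtains $\Sigma\simeq(2/\pi^2\beta)\ln n$ for invariant ensembles and $\Sigma=n$ for diagonal ones. It traces the linear law to an *anomaly* of the normalization sum rule. Between these extremes one expects $\Sigma\sim(|I|/E_{\rm Th})^{d/2}$ in a diffusive metal with Thouless energy $E_{\rm Th}$ [3], and $\Sigma\propto n$ at the Anderson transition [4]. Approximate arguments connect all these laws with the spreading of wave packets [5].

Existing proofs treat particular regimes:

- localized states [6];
- macroscopic energy scales [7];
- band matrices of large width [8];
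- weak disorder, where GOE statistics have been reported in several geometries [9];
- semiclassical operators and quantum graphs on restricted mesoscopic scales [10].

The general inequality of Ref. [11] bounds spectral fluctuations from *above* by a return probability. We know of no earlier lower bound that holds at all disorder strengths down to the level spacing, nor of a result excluding an equidistant local spectrum of the Anderson model in that generality.

## II. Thouless volume and the main inequality

Group the blocks into *cells* in a deterministic way, and write $x\sim y$ if two sites, or two blocks, lie in the same cell. With $G(z)=(H-z)^{-1}$, define

$$
p(E,\eta)=\frac{\eta}{\pi N}\sum_{x\sim y}\big\langle|G_{xy}(E+i\eta)|^2\big\rangle . \tag{4}
$$

By Plancherel's formula, $\int p\,dE$ is the probability of finding a particle in its initial cell, averaged over the initial site and over time with weight $2\eta e^{-2\eta t}$. For a single cell, $p(E,\eta)$ is the smoothed mean density of states

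$$
\rho_\eta(E)=\frac{\langle{\rm Im\,Tr}\,G(E+i\eta)\rangle}{\pi N}.
$$

Let $J'$ be the middle half of $J$, and fix a threshold $p_0>0$. The *Thouless volume* $\mathcal V(\eta)$ is the smallest $\mathcal V$ for which some partition into cells of at most $\mathcal V$ sites satisfies

$$
\frac1{|J'|}\int_{J'}p(E,\eta)\,dE\ \ge\ p_0 . \tag{5}
$$

If no partition does, we set $\mathcal V(\eta)=\infty$.

**Theorem.** *There are absolute constants $c_1,c_2>0$ such that for every ensemble Eq.(1), every interval with $0<|J|\le1$ and every $p_0>0$,*

$$
\boxed{\ \Delta_3(J)\ \ge\ c_1\,p_0^6\int_0^{c_2p_0^2|J|}\frac{N}{\mathcal V(\eta)+1/\eta}\;\frac{d\eta}{\eta}\ } \tag{6}
$$

Each octave of energy thus contributes at least the smaller of two numbers: the number of Thouless cells, $N/\mathcal V$, and the number of levels, $N\eta$.

The proof occupies Secs. III–VII. At each energy and scale we construct a random variable of controlled size that is strongly correlated with the levels. Throughout, $c$ and $C$ denote absolute positive constants, and $\|\cdot\|$ is the Hilbert–Schmidt norm.

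## III. How many states a cell can hold

The proof uses one random matrix result from the literature, due to Peled, Schenker, Shamis and Sodin (Theorems 2 and 3 of Ref. [12]). There is an absolute $C_0$ such that for Eq.(1), any interval $I$ and any integer $m\ge1$,

$$
\big\langle\mathcal N(I)\,[\mathcal N(I)-1]\cdots[\mathcal N(I)-m+1]\big\rangle\le(C_0N|I|)^m . \tag{7}
$$

They state it for deterministic $H_0$, and the random case follows by conditioning. The case $m=1$ gives

$$
\big\langle\|G(\zeta)\|^2\big\rangle\le\frac{\pi C_0N}{|{\rm Im}\,\zeta|},\qquad p(E,\eta)\le C_0 . \tag{8}
$$

Now let $z=E+i\eta$. Cover the axis by intervals $I_l$ of length $\eta$ centred at $E+l\eta$. Then

$$
{\rm Im\,Tr}\,G(z)\le \frac C\eta\sum_l\frac{\mathcal N(I_l)}{1+l^2}.
$$

Minkowski's inequality and Eq.(7) with $m=1,2$ give $\langle({\rm Im\,Tr}\,G)^2\rangle\le C(N^2+N/\eta)$.

We need the same bound for the restriction $G_{AA}$ to a cell $A$. We obtain it by Cauchy averaging, a device also used in Ref. [12]. The Schur formula reads

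$$
G_{AA}=(H_{AA}-\Xi_1-i\Xi_2-z)^{-1},
$$

where $\Xi_1$ and $\Xi_2\ge0$ are real symmetric and do not involve the $V_\mu$ inside $A$. The function $t\mapsto(H_{AA}-\Xi_1-t\Xi_2-z)^{-1}$ is analytic and bounded for ${\rm Im}\,t\ge0$. Hence

$$
G_{AA}=\int_{-\infty}^{\infty}\frac{dt}{\pi(1+t^2)}\,(H_{AA}-\Xi_1-t\Xi_2-z)^{-1}.
$$

For each real $t$, the integrand is the Green's function of an ensemble Eq.(1) on $|A|$ sites. Jensen's inequality therefore gives

$$
\big\langle({\rm Im\,Tr}\,G_{AA})^2\big\rangle\le C\big(|A|^2+|A|/\eta\big). \tag{9}
$$

## IV. Variance from below: integrating by parts twice

Choose an orthonormal basis $X_i$ of the real symmetric matrices on each block, and write $i\in\mu$ if $X_i$ lives on block $\mu$. Then $V=\sum_iv_iX_i$, with independent Gaussian $v_i$ of variance $s_i=2/N_\mu$. The adjoint of $\partial_i=\partial/\partial v_i$ is $\delta_i=v_i/s_i-\partial_i$. The commutator $[\partial_i,\delta_j]$ equals $1/s_i$ for $i=j$ and vanishes otherwise.

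Let $M_{ij}=M_{ji}$ be smooth complex functions of $H$, bounded together with all derivatives, and put

$$
U=\sum_{ij}\delta_i\delta_jM_{ij}.
$$

Then $\langle U\rangle=0$. For any bounded $T$ with two bounded continuous derivatives,

$$
\langle TU\rangle=\sum_{ij}\langle M_{ij}\,\partial_i\partial_jT\rangle,\qquad
{\rm Var}\,T\equiv\big\langle|T-\langle T\rangle|^2\big\rangle\ge\frac{|\langle TU\rangle|^2}{\langle|U|^2\rangle}. \tag{10}
$$

Such bounds, and the identity for $\langle|U|^2\rangle$ below, are standard in Gaussian analysis [13]. Moving the derivatives to the right in $\partial_k\partial_l\delta_i\delta_j$, and integrating the $\delta$'s by parts, gives

$$
\langle|U|^2\rangle=\Big\langle
2\sum_{ij}\frac{|M_{ij}|^2}{s_is_j}
+4\sum_{ijl}\frac{\overline{\partial_jM_{il}}\;\partial_lM_{ij}}{s_i}
+\sum_{ijkl}\overline{\partial_i\partial_jM_{kl}}\;\partial_k\partial_lM_{ij}\Big\rangle .
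$$

In the last two sums the indices are *crossed*. This allows us to insert random weights without differentiating them. Take any random numbers $d_\mu\ge N_\mu$, write $d_i=d_\mu$ for $i\in\mu$, and define

$$
|\nabla F|^2=\sum_i\frac{|\partial_iF|^2}{d_i},\qquad
|\nabla^2F|^2=\sum_{ij}\frac{|\partial_i\partial_jF|^2}{d_id_j}.
$$

Here $F$ may be an array, and $|\cdot|$ is its Euclidean norm. We have

$$
2\,|\partial_jM_{il}|\,|\partial_lM_{ij}|\le\frac{d_l}{d_j}|\partial_jM_{il}|^2+\frac{d_j}{d_l}|\partial_lM_{ij}|^2,
$$

and the last sum is treated likewise with the ratio $d_kd_l/d_id_j$. Let $M_{\mu\nu}=(M_{ij})_{i\in\mu,j\in\nu}$. Since $1/s_i\le d_i$,

$$
\langle|U|^2\rangle\le4\sum_{\mu\nu}\Big\langle d_\mu d_\nu\big(|M_{\mu\nu}|^2+|\nabla M_{\mu\nu}|^2+|\nabla^2M_{\mu\nu}|^2\big)\Big\rangle . \tag{11}
$$

## V. Local density of states as a metric

Fix $z=E+i\eta$ with $0<\eta\le1$, and a partition into cells of at most $\mathcal V$ sites. Let $G_{\mu\nu}$ be the blocks of $G=G(z)$. We choose

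$$
S_{\mu\nu}=\|G_{\mu\nu}\|^2,\qquad
d_\mu=N_\mu+\sum_\nu S_{\mu\nu}=N_\mu+\frac{{\rm Im\,Tr}\,G_{\mu\mu}}{\eta}. \tag{12}
$$

A resonant block, where a small change of $V$ has a large effect, receives a large weight. As we shall see, the weights vary slowly in the metric they define. This is the property known in optimization as self-concordance [14]. It lets us treat localized, critical and extended states together.

Put $\tau=\eta/(\mathcal V+1/\eta)$. Eqs.(8) and (9) give

$$
\sum_\mu\langle d_\mu\rangle\le\frac{CN}{\eta},\qquad
\sum_{\mu\sim\nu}\langle d_\mu d_\nu\rangle\le\frac{C}{\eta^2}\sum_A\Big(|A|^2+\frac{|A|}{\eta}\Big)\le\frac{CN}{\tau\eta}. \tag{13}
$$

The remaining estimates of this section hold for *every* realization of $H$.

### A. Derivatives of the Green's function

Since $G_{\nu\mu}=G_{\mu\nu}^T$, the matrix $S$ is symmetric. With $\hat d={\rm diag}\{d_\mu\}$, let

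$$
S^{(m)}=S\,(\hat d^{-1}S)^{m-1}.
$$

These matrices are symmetric and have non-negative entries. The row sums of $\hat d^{-1}S$ are at most one, so

$$
\sum_\nu S^{(m)}_{\mu\nu}\le d_\mu . \tag{14}
$$

The map $X\mapsto YXZ$ has Hilbert–Schmidt norm $\|Y\|\,\|Z\|$. Thus for any block $\kappa$, and $Y,Z$ of matching sizes,

$$
\sum_{i\in\kappa}\|YX_iZ\|^2\le\|Y\|^2\|Z\|^2 . \tag{15}
$$

Apply this once to $\partial_iG=-GX_iG$, and twice to each term of $\partial_i\partial_jG=GX_iGX_jG+GX_jGX_iG$. The result is

$$
|\nabla G_{\mu\nu}|^2\le S^{(2)}_{\mu\nu},\qquad|\nabla^2G_{\mu\nu}|^2\le4S^{(3)}_{\mu\nu}.
$$

Next introduce the Hessian of $-\ln\det(H-\zeta)$,

$$
\Gamma_{ij}(\zeta)={\rm Tr}\big[X_iG(\zeta)X_jG(\zeta)\big].
$$

By Eq.(15) and Bessel's inequality, its blocks obey

$$
|\Gamma_{\mu\nu}(\zeta)|\le\|G_{\mu\nu}(\zeta)\|^2 . \tag{16}
$$

We write $\Gamma$ for $\Gamma(z)$. The same argument shows that $\Gamma_{\mu\nu}$, like $S_{\mu\nu}$, is the value at $(G_{\mu\nu},G_{\mu\nu})$ of a real-bilinear map of norm at most one. For $F=S_{\mu\nu}$ or $F=\Gamma_{\mu\nu}$, the Leibniz rule and $2\sqrt{ab}\le a+b$ then give

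$$
|\nabla F|\le\big(S^{(1)}+S^{(2)}\big)_{\mu\nu},\qquad
|\nabla^2F|\le2\big(S^{(1)}+S^{(2)}+S^{(3)}\big)_{\mu\nu}. \tag{17}
$$

Summing over $\nu$ with Eq.(14) gives $|\nabla d_\mu|\le2d_\mu$ and $|\nabla^2d_\mu|\le6d_\mu$. Hence

$$
|\nabla d_\mu^{\pm1}|+|\nabla^2d_\mu^{\pm1}|\le C\,d_\mu^{\pm1}. \tag{18}
$$

### B. A majorant that survives differentiation

The entry $S^{(m)}_{\mu\nu}$ is a sum of products of $m$ entries of $S$ and $m-1$ factors $d_\kappa^{-1}$. Differentiate each product using Eqs.(17) and (18), and resum with $S^{(m)}\hat d^{-1}S^{(m')}=S^{(m+m')}$. Entry by entry,

$$
|\nabla S^{(m)}|\le Cm\,\big(S^{(m)}+S^{(m+1)}\big),\qquad
|\nabla^2S^{(m)}|\le Cm^2\big(S^{(m)}+S^{(m+1)}+S^{(m+2)}\big).
$$

Each derivative may raise $m$ by one, so we sum over all $m$:

$$
B^{[r]}=\sum_{m\ge1}m^r\,2^{-m}S^{(m)},\qquad
B=B^{[0]}=\tfrac12S\big(1-\tfrac12\hat d^{-1}S\big)^{-1}.
$$

The inverse has row-sum norm at most 2. So at fixed $N$ and $\eta$, the matrix $B$ is smooth with bounded derivatives of all orders, and the series may be differentiated term by term. We obtain

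$$
|\nabla B_{\mu\nu}|\le CB^{[1]}_{\mu\nu},\qquad
|\nabla^2B_{\mu\nu}|\le CB^{[2]}_{\mu\nu},\qquad
\sum_\nu B_{\mu\nu}\le\sum_\nu B^{[4]}_{\mu\nu}\le Cd_\mu . \tag{19}
$$

By Eqs.(16) and (17), also

$$
|\Gamma_{\mu\nu}|\le2B_{\mu\nu},\qquad|\nabla\Gamma_{\mu\nu}|+|\nabla^2\Gamma_{\mu\nu}|\le CB_{\mu\nu}. \tag{20}
$$

Positive majorants serve a similar purpose in the truncation of Sobolev functions [15].

## VI. Time-reversal symmetry and the test variable

We now choose $M$. It vanishes for blocks in different cells, and for $\mu\sim\nu$ it is

$$
M_{\mu\nu}=\frac{\overline{\Gamma_{\mu\nu}}}{Q_{\mu\nu}},\qquad Q_{\mu\nu}=B_{\mu\nu}+\tau d_\mu d_\nu . \tag{21}
$$

This is a regularized phase of the Hessian. It is symmetric, and $|M_{\mu\nu}|\le2$. It has the smoothness required in Sec. IV because $Q_{\mu\nu}\ge\tau$.

### A. Size of the test variable

Fix $\mu\sim\nu$ and put

$$
q_r=\frac{B^{[r]}_{\mu\nu}+\tau d_\mu d_\nu}{Q_{\mu\nu}}.
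$$

This is the $r$-th moment of a probability distribution on the integers $m\ge1$. The distribution has weights $2^{-m}S^{(m)}_{\mu\nu}/Q_{\mu\nu}$, with the extra weight $\tau d_\mu d_\nu/Q_{\mu\nu}$ placed at $m=1$. Consequently $1\le q_1^4\le q_2^2\le q_4$.

Eqs.(18) and (19) give $|\nabla Q|\le Cq_1Q$ and $|\nabla^2Q|\le Cq_2Q$. With Eq.(20), the quotient rule gives $|\nabla M_{\mu\nu}|\le Cq_1$ and $|\nabla^2M_{\mu\nu}|\le C(q_1^2+q_2)$. Therefore

$$
|M_{\mu\nu}|^2+|\nabla M_{\mu\nu}|^2+|\nabla^2M_{\mu\nu}|^2\le Cq_4\le C\Big(1+\frac{B^{[4]}_{\mu\nu}}{\tau d_\mu d_\nu}\Big).
$$

Only the *first* power of $B^{[4]}$ appears, so no higher moments of the Green's function are needed. Substituting into Eq.(11), and using Eqs.(13) and (19), we find

$$
\langle|U|^2\rangle\le\frac{CN}{\tau\eta}. \tag{22}
$$

### B. Correlation with the determinant

The block $\Gamma_{\mu\nu}$ multiplies the amplitude to go from $\nu$ to $\mu$ by the amplitude to come back. Time-reversal symmetry makes these amplitudes equal, so the product cannot be small unless both are.

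To see this precisely, let $Y=G_{\mu\nu}$ and $K=Y^\dagger Y$. For $j\in\nu$ the matrix $YX_jY^T$ is symmetric, so it lies in the complex span of the $X_i$ with $i\in\mu$. Using the completeness relation $\sum_{j\in\nu}X_jKX_j=\frac12({\rm Tr}K+K^T)$,

$$
|\Gamma_{\mu\nu}|^2=\sum_{j\in\nu}\|YX_jY^T\|^2=\sum_{j\in\nu}{\rm Tr}\big[X_jKX_jK^T\big]
=\frac{({\rm Tr}K)^2+{\rm Tr}K^2}{2}\ \ge\ \frac{S_{\mu\nu}^2}{2}. \tag{23}
$$

By definition, $\sum_{\mu\sim\nu}\langle S_{\mu\nu}\rangle=\pi Np(E,\eta)/\eta$. By Eqs.(13) and (19), $\sum_{\mu\sim\nu}\langle Q_{\mu\nu}\rangle\le CN/\eta$. The Cauchy–Schwarz inequality now gives

$$
\sum_{ij}\langle M_{ij}\Gamma_{ij}\rangle=\sum_{\mu\sim\nu}\Big\langle\frac{|\Gamma_{\mu\nu}|^2}{Q_{\mu\nu}}\Big\rangle
\ge\frac{\big(\sum_{\mu\sim\nu}\langle|\Gamma_{\mu\nu}|\rangle\big)^2}{\sum_{\mu\sim\nu}\langle Q_{\mu\nu}\rangle}
\ge c\,p(E,\eta)^2\,\frac N\eta . \tag{24}
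$$

## VII. From the determinant to the levels in a window

The determinant involves all levels. We replace it by a statistic that sees only a window and has almost the same correlation with $U$.

### A. One energy scale

Let $0<\epsilon\le1/2$ and $w(u)=(1-u^2)^2$. Define

$$
g(u)=w(u)\Big[\frac1{u-i\epsilon}-a_0-a_1u\Big].
$$

For real $u$, let $\phi(u)=g(u)$ if $|u|\le1$, and $\phi(u)=0$ otherwise. We fix $a_0,a_1$ by requiring $\int\phi\,du=\int u\,\phi\,du=0$. With integrals over $[-1,1]$, this means

$$
a_0=\frac{i\int w\,\epsilon\,(u^2+\epsilon^2)^{-1}du}{\int w\,du},\qquad
a_1=\frac{\int w\,u\,(u-i\epsilon)^{-1}du}{\int w\,u^2\,du}.
$$

Both are bounded uniformly in $\epsilon$. Hence

$$
\int|u\,\phi|\,du\le C,\qquad\int|\phi|^2du\le\frac C\epsilon,\qquad
|g(\omega)|\le C\,|{\rm Im}\,\omega|^2\ \text{ for }|\omega|=1. \tag{25}
$$

The last bound uses $|1-\omega^2|=2|{\rm Im}\,\omega|$ on the unit circle.

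The function $f(u)=\int_{-\infty}^u\phi$ is supported in $[-1,1]$. With $R=\eta/\epsilon$, consider

$$
T_{E,R}={\rm Tr}\,f\Big(\frac{H-E}{R}\Big)=-\frac1R\int\phi\Big(\frac{E'-E}{R}\Big)\,\mathcal N(E')\,dE'. \tag{26}
$$

For real $u\ne\pm1$, the residue theorem gives

$$
\phi(u)=\frac{w(i\epsilon)}{u-i\epsilon}-\oint_{|\omega|=1}\frac{d\omega}{2\pi i}\,\frac{g(\omega)}{u-\omega},
$$

and continuity extends this to $u=\pm1$. Insert it into $\partial_iT_{E,R}=R^{-1}{\rm Tr}[X_i\,\phi((H-E)/R)]$ and differentiate again:

$$
-\partial_i\partial_jT_{E,R}=w(i\epsilon)\,\Gamma_{ij}(z)-\oint_{|\omega|=1}\frac{d\omega}{2\pi i}\,g(\omega)\,\Gamma_{ij}(E+R\omega). \tag{27}
$$

The double zeros of $g$ at $\omega=\pm1$ justify differentiation under the integral. They also make the second derivatives bounded and continuous.

Pair Eq.(27) with $M_{ij}$ and average. Since $w(i\epsilon)\ge1$, the first term is bounded below by Eq.(24). For the second, use $|M_{\mu\nu}|\le2$ together with Eqs.(16), (8) and (25). Its modulus is at most

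$$
C\oint|d\omega|\;|g(\omega)|\,\frac{N}{R\,|{\rm Im}\,\omega|}\le C\epsilon\,\frac N\eta .
$$

Eqs.(10) and (22) now yield a bound at fixed energy and fixed scale:

$$
{\rm Var}\,T_{E,R}\ \ge\ c\,\big[p(E,\eta)^2-C_1\epsilon\big]_+^2\;\frac{N}{\mathcal V+1/\eta}. \tag{28}
$$

Here $[x]_+=\max(x,0)$. The constant $C_1$ is absolute, and we may take $C_1\ge C_0^2$.

### B. Summation over scales

If $p_0>C_0$, then $\mathcal V(\eta)=\infty$ by Eq.(8) and there is nothing to prove. Otherwise put $\epsilon=p_0^2/(2C_1)\le1/2$.

Let $h(E)$ be the expression in square brackets in Eq.(2), with the minimizing $a,b$, extended by zero outside $J$. For $E\in J'$ and $R\le|J|/4$, the window $[E-R,E+R]$ lies in $J$. Since $\phi$ is orthogonal to linear functions,

$$
T_{E,R}-\langle T_{E,R}\rangle=-\frac1R\int\phi\Big(\frac{E'-E}{R}\Big)\,h(E')\,dE'.
$$

Let $\tilde\phi$ be the Fourier transform of $\phi$. By Eq.(25), $|\tilde\phi(t)|\le C|t|$ and $\int|\tilde\phi|^2dt\le C/\epsilon$. Plancherel's formula in $E$ therefore gives

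$$
\int_0^{|J|/4}\frac{dR}R\int_{J'}dE\;{\rm Var}\,T_{E,R}
\le\Big\langle\int h^2dE\Big\rangle\int_{-\infty}^{\infty}|\tilde\phi(t)|^2\frac{dt}{|t|}
\le\frac C\epsilon\,|J|\,\Delta_3(J).
$$

For each $\eta=\epsilon R$ with finite $\mathcal V(\eta)$, apply Eq.(28) to a partition that realizes $\mathcal V(\eta)$. The function $p\mapsto[p^2-p_0^2/2]_+^2$ is convex and non-decreasing for $p\ge0$. By Eq.(5) and Jensen's inequality,

$$
\int_{J'}dE\;{\rm Var}\,T_{E,R}\ge c\,|J|\,p_0^4\,\frac{N}{\mathcal V(\eta)+1/\eta}.
$$

The last two inequalities give Eq.(6) with $c_2=1/(8C_1)$. The theorem is proved. $\square$

## VIII. Dyson logarithm, Altshuler–Shklovskii law and the anomaly

### A. The logarithm is a universal lower bound

Let $\rho=\langle\mathcal N(J')\rangle/(N|J'|)$ be the mean density of states in $J'$. A normalized Lorentzian of width $\eta\le|J'|$ centred in $J'$ has at least a quarter of its mass in $J'$. So the partition with a single cell satisfies Eq.(5) with $p_0=\rho/4$. Then $\mathcal V(\eta)\le N$ throughout the integral in Eq.(6), and

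$$
\Delta_3(J)\ \ge\ c\,\rho^6\,\ln\big(1+c\,\rho^2N|J|\big) \tag{29}
$$

for *every* ensemble Eq.(1). The growth rate is optimal, because $\Delta_3\simeq\pi^{-2}\ln n$ for the GOE [2].

For the Anderson model, the density of states is automatically bounded below. Take blocks of size one. Let $H_0$ have at most $k$ non-zero entries per row, each of modulus at most $t$, and let $|E|\le E_*$, $\eta\le1$. Then

$$
G_{xx}=(V_x-z-\Xi_x)^{-1},\qquad
\Xi_x=-(H_0)_{xx}+\sum_{y,y'\ne x}(H_0)_{xy}\,G^{(x)}_{yy'}\,(H_0)_{y'x},
$$

where $G^{(x)}$ is the Green's function with site $x$ removed.

We use the standard a priori bound $\langle|G^{(x)}_{yy'}|^{1/2}\rangle\le C$, which holds for any hopping matrix and any non-real $z$ [16]. It shows that $|z+\Xi_x|\le\Lambda$ with probability at least $1/2$, for some $\Lambda=\Lambda(k,t,E_*)$. This event does not involve $V_x$. On it, ${\rm Im}\,G_{xx}$ is a Lorentzian in $V_x$ of total mass $\pi$, and at least half of that mass lies in $[-2\Lambda,2\Lambda]$. Averaging over $V_x$ gives

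$$
\rho_\eta(E)\ge\rho_0(k,t,E_*)>0 .
$$

Below, $c'$ denotes positive constants that may depend on $k,t,E_*$ and the dimension. Eq.(6) with $p_0=\rho_0$ gives, for all $J\subset[-E_*,E_*]$ with $|J|\le1$,

$$
\Delta_3(J)\ge c'\ln\big(1+c'N|J|\big). \tag{30}
$$

*This holds on every graph of bounded degree, at every energy and every strength of the Gaussian disorder.*

The bound passes to any subsequential limit of the rescaled levels $N(E_j-E)$. Indeed, Eq.(7) with $m=1$ excludes fixed atoms of the limit, so level counts converge in distribution. With $m=3$ it makes their products uniformly integrable, so their covariances converge boundedly. Finally, $\Delta_3$ is a linear integral functional of these covariances.

Every limiting process thus has $\Delta_3\ge c'\ln(1+c'n)$ on intervals of length $n$. In particular, *the local spectrum is never a lattice, nor a lattice with uniformly bounded displacements*, since these have bounded $\Delta_3$.

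### B. Diffusive spreading

Now let the sites of this Anderson model form a finite subset of $\mathbb Z^d$. The mean displacement in time $1/\eta$, at energies in $J'$, is

$$
\ell(\eta)=\frac{\int_{J'}dE\sum_{xy}|x-y|_1\,\langle|G_{xy}|^2\rangle}{\int_{J'}dE\sum_{xy}\langle|G_{xy}|^2\rangle}.
$$

A randomly shifted tiling by cubes of side $L$ separates $x$ from $y$ with probability at most $|x-y|_1/L$. For $L=\lfloor2\ell\rfloor+1$, some shift therefore satisfies Eq.(5) with $p_0=\rho_0/2$. Hence

$$
\Delta_3(J)\ge c'\int_0^{c'|J|}\frac{N}{[1+\ell(\eta)]^d+1/\eta}\,\frac{d\eta}\eta . \tag{31}
$$

This inequality is unconditional. It shows that a rigid spectrum forces wave packets to travel far.

Suppose that $d\ge2$ and that the motion is at most diffusive: $\ell(\eta)\le\sqrt{D/\eta}$ for $\eta\le|J|$, with $D\ge1$. Then

$$
\Delta_3(J)\ge c'\,\big(|J|/E_{\rm Th}\big)^{d/2},\qquad E_{\rm Th}=D\,N^{-2/d}. \tag{32}
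$$

This is the power predicted by Altshuler and Shklovskii [3], obtained here as a lower bound without an expansion in the inverse conductance.

### C. Critical spreading

Scaling theory predicts $\ell(\eta)^d\sim1/\eta$ at the mobility edge. Suppose only that $\ell(\eta)^d\le a/\eta$ for $\eta\le|J|$, with $a$ independent of $N$ and $J$. Eq.(31) gives

$$
\Delta_3(J)\ge\frac{c'}{1+a}\,N|J| . \tag{33}
$$

The order is optimal, as the diagonal ensemble shows.

Take $J=[E_0,E_0+n/N]$. Let $\Sigma_\infty(s)$ be the limit of $\Sigma((E_0,E_0+s/N])$ along a convergent subsequence. Eqs.(3) and (33), with dominated convergence from Eq.(7), show that $\int_0^n\Sigma_\infty(s)\,ds$ grows at least as $n^2$. Thus

$$
\limsup_{s\to\infty}\frac{\Sigma_\infty(s)}{s}>0 .
$$

The level compressibility cannot vanish. In the language of Ref. [1], *spreading that is no faster than critical forces the normalization anomaly*.

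## IX. The other Dyson classes: an exactly solvable picket fence

The restriction to $\beta=1$ cannot be removed. Take blocks of size one and the Hermitian hopping matrix

$$
(H_0)_{xy}=i\,{\rm sgn}(x-y).
$$

Subtract a number $t$ from every entry of $H-E$. The determinant is affine in $t$, and at $t=\pm i$ the matrix is triangular. Averaging these two values gives

$$
\det(H-E)={\rm Re}\prod_x(V_x-E+i).
$$

The levels are therefore the solutions of

$$
\theta(E)\equiv\sum_x{\rm arccot}(V_x-E)\in\frac\pi2+\pi\mathbb Z .
$$

The phase $\theta$ increases from $0$ to $N\pi$, so $|\mathcal N(E)-\theta(E)/\pi|\le1/2$. On a bounded range of energies $\langle\theta'\rangle\ge c'N$, so $\rho$ is bounded below once $N|J|$ is large.

Now subtract from $\theta$ its tangent at the centre of $J$. What remains is a sum of $N$ independent terms, each bounded by $C|J|^2$. It follows that

$$
\Delta_3(J)\le1+CN|J|^4 . \tag{34}
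$$

Thus $\Delta_3$ stays bounded in windows containing of order $N^{3/4}$ levels, and Eq.(29) fails for $\beta=2$.

The matrix $H\oplus\overline H$ has a spin-independent random potential and commutes with a time reversal satisfying $\mathcal T^2=-1$. Its levels are those of $H$ with Kramers doubling, so Eq.(29) also fails for $\beta=4$.

These examples imitate the chiral and helical edge modes of quantum Hall systems [17]. In such modes a scalar potential cannot send a particle back along its path, and Eq.(23) has no counterpart. Among the three Dyson classes, a logarithmic lower bound for arbitrary hopping therefore holds exactly in the orthogonal one.

Two questions remain open here. We have not shown that the GOE coefficient $\pi^{-2}$ is the smallest possible. We have also not decided whether the logarithmic bound holds for complex ensembles whose independent entries all have zero mean.
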